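\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ch}{Ch}
\newcommand{\Chtt}{\Ch^{\mathrm{top}}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}[1]{\mathfrak{S}(#1)}

\title{Asymptotics of Jack characters, one box at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05A15, 05C10, 20C30}
\keywords{Jack characters, Pieri rule, oriented maps, approximate factorization, rook placements}

\begin{document}

\begin{abstract}
We give short proofs of both main theorems of \'Sniady's paper
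\emph{Asymptotics of Jack characters}: the formula for the top-degree part of a Jack
character in terms of oriented maps, and the approximate factorization property.
The input from the theory of Jack polynomials is the rule for adding one box to a Young diagram.
This rule provides two operators which are derivations of the disjoint product,
and which together detect the degree of a function on Young diagrams.
Approximate factorization follows by a single induction.
The formula with maps reduces to counting rook placements on a Ferrers board.
\end{abstract}

\maketitle

Let $J_\lambda$ be the Jack symmetric function with parameter $\alpha$, and let
\[ J_\lambda=\sum_{\pi\vdash|\lambda|}\theta_\pi(\lambda)\,p_\pi,
\qquad \theta_{1^{|\lambda|}}(\lambda)=1, \]
be its expansion in power sums. For $\alpha=1$ the coefficients $\theta_\pi(\lambda)$ are,
up to simple factors, the irreducible characters of the symmetric groups.
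For general $\alpha$, suitably normalized and regarded as functions of $\lambda$,
they are Lassalle's \emph{Jack characters} \cite{Las09}.

\'Sniady \cite{Sni19} proved two theorems about their behavior on large Young diagrams.
One identifies the dominant part of a single character (Section~\ref{sec:intro1}).
The other says that characters are almost multiplicative (Section~\ref{sec:intro2}).
We prove both again, at full strength, starting from the Pieri rule.
\emph{The method is to ask how each quantity changes, on average, when one box is added to the diagram.}

\section{Introduction part 1: the dominant part of one character}
\label{sec:intro1}

\subsection{Normalized Jack characters}
Let $A$ be an indeterminate and put
\[ \alpha=A^2,\qquad \gamma=-A+\frac1A,\qquad \K=\Q(A). \]
We work with $\K$-valued functions on the set $\Y$ of Young diagrams.
Let $\langle\cdot,\cdot\rangle$ be the ordinary Hall scalar product. Thus the $p_\pi$ are orthogonal and
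$\langle p_\pi,p_\pi\rangle=z_\pi=\prod_i i^{m_i(\pi)}m_i(\pi)!$,
where $m_i(\pi)$ is the multiplicity of $i$ in $\pi$.
The \emph{normalized Jack character} is
\begin{equation}\label{eq:def-ch}
\Ch_\pi(\lambda):=A^{\ell(\pi)-|\pi|}\,\big\langle p_\pi\, e^{p_1},\,J_\lambda\big\rangle .
\end{equation}
With $k=|\lambda|-|\pi|$, this equals
$A^{\ell(\pi)-|\pi|}\,z_{\pi,1^k}\,\theta_{\pi,1^k}(\lambda)/k!$ for $k\ge0$, and zero for $k<0$.
So the normalization is that of \cite{DF16,Sni19}. Note that $\Ch_\emptyset=1$.

\subsection{The filtered algebra $\Poly$}
We write $(x,y)$ for the box in column $x\geq1$ and row $y\geq 1$, and set
\[ T_k(\lambda):=(k-1)\sum_{(x,y)\in\lambda}\Big(Ax-\frac yA\Big)^{k-2},\qquad k\ge2. \]
The algebra $\Poly$ of \emph{$\alpha$-polynomial functions} is generated over $\Q$, under the pointwise
product, by $T_2,T_3,\dots$ and the constant function $\gamma$.
Give $\gamma$ degree $1$ and $T_k$ degree $k$. Let $\Poly_d$ be the span of the
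monomials of degree at most $d$; in particular $\Poly_d=0$ for $d<0$.

\subsection{Embeddings of maps}
Let $C(\sigma)$ be the set of cycles of a permutation $\sigma$.
For $\sigma_1,\sigma_2\in\Sym n$, let $N_{\sigma_1,\sigma_2}(\lambda)$ count the functions $f$
from $[n]=\{1,\dots,n\}$ to the boxes of $\lambda$ such that
\begin{itemize}
\item the column of $f$ is constant on each cycle of $\sigma_1$, and
\item the row of $f$ is constant on each cycle of $\sigma_2$.
\end{itemize}
These functions are the \emph{embeddings} into $\lambda$ of the bicolored graph with white vertices $C(\sigma_1)$,
black vertices $C(\sigma_2)$ and edges $[n]$.
We call the pair $(\sigma_1,\sigma_2)$ \emph{transitive} if it generates a transitive subgroup of $\Sym n$.
Such pairs encode connected, oriented, bicolored maps with $n$ labeled edges.

\subsection{The first main result}
Summing over the transitive pairs in $\Sym n$, define
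\begin{equation}\label{eq:def-top}
\Chtt_n:=\frac{-\gamma^{n+1}}{(n-1)!}\sum_{\sigma_1,\sigma_2}
\Big(\frac A\gamma\Big)^{|C(\sigma_1)|}\Big(\frac{-1}{A\gamma}\Big)^{|C(\sigma_2)|}
N_{\sigma_1,\sigma_2}.
\end{equation}

\begin{theorem}[The first main result of \cite{Sni19}]\label{thm:first}
For every $n\ge1$,
\[ \Chtt_n\in\Poly_{n+1}\qquad\text{and}\qquad \Ch_n-\Chtt_n\in\Poly_{n-1}. \]
\end{theorem}

The proof is in Section~\ref{sec:first}.

\section{Introduction part 2: products of characters}
\label{sec:intro2}

\subsection{The disjoint product}
We shall see in Section~\ref{sec:key} that the characters form a basis of the $\Q[\gamma]$-module $\Poly$,
and that $\Ch_\pi\in\Poly_{|\pi|+\ell(\pi)}$.
The \emph{disjoint product} is the $\Q[\gamma]$-bilinear product on $\Poly$ given by
\[ \Ch_\pi\bullet\Ch_\sigma:=\Ch_{\pi\sigma}, \]
where $\pi\sigma$ is the concatenation of the two partitions.

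\subsection{Cumulants}
The two products on $\Poly$ are compared by the multilinear \emph{cumulants}
\begin{equation}\label{eq:def-kappa}
\kappa(F_1,\dots,F_l):=[t_1\cdots t_l]\,\log\exp_\bullet(t_1F_1+\dots+t_lF_l).
\end{equation}
Here the exponential uses the disjoint product and the logarithm uses the pointwise one.
For instance, $\kappa(F)=F$ and $\kappa(F_1,F_2)=F_1\bullet F_2-F_1F_2$.

\subsection{The second main result}

\begin{theorem}[The second main result of \cite{Sni19}: approximate factorization]\label{thm:second}
If $l\geq 1$ and $F_i\in\Poly_{d_i}$ for $1\le i\le l$, then
\[ \kappa(F_1,\dots,F_l)\in\Poly_{d_1+\dots+d_l-2(l-1)}. \]
In particular, $\kappa(\Ch_{\pi_1},\dots,\Ch_{\pi_l})$ has degree at most
$\sum_i\big(|\pi_i|+\ell(\pi_i)\big)-2(l-1)$.
\end{theorem}

The proof is in Section~\ref{sec:second}.

\section{Heuristics: the plan of the proof}

\subsection{The key tool}
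Both theorems claim that some function $F$ has unexpectedly small degree.
Add a box to $\lambda$ at random, with the Pieri coefficients as probabilities.
Let $D_0F$ be the mean increment of $F$, and let $D_1F$ be the mean increment weighted by the
content of the new box. Our key tool, Theorem~\ref{thm:key}, says that the degree of $F$ can be read off
from $F(\emptyset)$, $D_0F$ and $D_1F$.

The tool is easy to apply because $D_0$ and $D_1$ are \emph{exact} derivations of the disjoint product
and \emph{approximate} derivations of the pointwise product.
Comparing the two Leibniz rules gives Theorem~\ref{thm:second}.
For Theorem~\ref{thm:first} we check that, up to small terms, $D_0$ and $D_1$ act on $\Chtt_n$
as they act on $\Ch_n$.

\subsection{Earlier work}
The proofs in \cite{Sni19} (see also \cite{Sni16}, and \cite{Sni06} for $\alpha=1$) start from
the degree bounds of Do\l\k{e}ga and F\'eray \cite{DF16}. They then use two auxiliary algebras of row functions,
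a vanishing criterion with four hypotheses, Brillinger's formula for iterated cumulants,
Stanley polynomials and Stanley's character formula.
We need none of these, and the one bound of \cite{DF16} which is relevant here comes out as part of the key tool.

The work closest in method is Lassalle's \cite{Las09}. The equations of Lemma~\ref{lem:lassalle} are his.
He used them to compute Jack characters recursively, and the bounds in \cite{DF16} come from an analysis of his algorithm.
What we add is to read these equations as Leibniz rules for the disjoint product, together with the deductions which follow.
The commutators \eqref{eq:commutators} are adjoint to a known way of generating the power sums, used for
instance in \cite{SV13}. Thibon \cite{Thi26} recently used other iterated commutators
to reprove the polynomiality of the structure constants.

More precise information on Jack characters is now available.
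Ben Dali and Do\l\k{e}ga \cite{BDD23} expressed the whole character as a sum over layered maps.
Cuenca, Do\l\k{e}ga and Moll \cite{CDM23} described the top degree by \L ukasiewicz paths,
using the operators of Nazarov and Sklyanin \cite{NS13}.
These are substantial theorems, and we do not use them.

In Section~\ref{sec:rooks}, the cancellation of signs and the stretching of diagrams are familiar from the work on
Stanley's character formula \cite{FS11}, and a similar cancellation occurs in \cite{Sni19}.
The product formula for rook numbers is due to Goldman, Joichi and White \cite{GJW75}.
Factorial series like ours also occur in high-temperature moment--cumulant relations \cite{CD25}.

\subsection{Content of the paper}
Section~\ref{sec:prelim} states the Pieri rule and describes the effect of one box.
Section~\ref{sec:key} proves the key tool.
Section~\ref{sec:second} proves Theorem~\ref{thm:second}.
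Sections~\ref{sec:rooks} and~\ref{sec:first} prove Theorem~\ref{thm:first}.

\section{Preliminaries: adding a box}
\label{sec:prelim}

\subsection{The Pieri rule}
The \emph{content} of the box $\Box=(x,y)$ is
\[ c(\Box):=A(x-1)-\frac{y-1}{A}=Ax-\frac yA+\gamma. \]
Define the rational function
\begin{equation}\label{eq:def-G}
G_\lambda(z):=\frac1z\prod_{\Box\in\lambda}
\frac{\big(z-c(\Box)\big)\big(z-c(\Box)+\gamma\big)}{\big(z-c(\Box)-A\big)\big(z-c(\Box)+A^{-1}\big)} .
\end{equation}
Rational functions of $z$ will be identified with their expansions in $1/z$.

We use that the $J_\lambda$ form a basis of the symmetric functions over $\K$, and the following classical result.

\begin{proposition}[Stanley, Kerov, Lassalle]\label{prop:pieri}
For each $\lambda\in\Y$ there are coefficients $P_\lambda(\Box)\in\K$, indexed by the boxes which can be added to
$\lambda$, such that
\begin{align}
p_1J_\lambda&=\sum_\Box P_\lambda(\Box)\,J_{\lambda+\Box},\label{eq:pieri0}\\
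A\sum_{r\ge1}r\,p_{r+1}\frac{\partial J_\lambda}{\partial p_r}
&=\sum_\Box P_\lambda(\Box)\,c(\Box)\,J_{\lambda+\Box},\label{eq:pieri1}\\
G_\lambda(z)&=\sum_\Box\frac{P_\lambda(\Box)}{z-c(\Box)}.\label{eq:kerov}
\end{align}
\end{proposition}

Equation \eqref{eq:pieri0} is the Pieri rule \cite{Sta89}. Equation \eqref{eq:pieri1} is its commutator with the
Laplace--Beltrami operator. Equation \eqref{eq:kerov} is Kerov's form of the Pieri coefficients \cite{Ker00}.
All three are in \cite[(3.3), (3.4), Theorems 6.1 and 6.2]{Las09}, where the contents are ours divided by $A$.
Nothing else about Jack polynomials will be assumed.

\subsection{A grading of $\Poly$}
Let $c$ be an indeterminate of degree $1$. Define polynomials $w_k,s_k\in\Q[\gamma,c]$ by
\[ w:=\frac1{(z-c)(z-c+\gamma)}=\sum_{k\ge2}w_kz^{-k},\qquad -\log(1-w)=\sum_{k\ge2}s_kz^{-k}. \]
The coefficient of $z^{-k}$ in $w^m$ is homogeneous of degree $k-2m$. Hence
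\begin{equation}\label{eq:s-w}
w_k\text{ is homogeneous of degree }k-2,\qquad \deg(s_k-w_k)\le k-4 .
\end{equation}
Also, the coefficient of $c^{k-2}$ in $s_k$ is $k-1$.

Since $(z-c-A)(z-c+A^{-1})=(z-c)(z-c+\gamma)-1$, each factor in \eqref{eq:def-G} equals $1/(1-w)$ at $c=c(\Box)$.
Therefore
\begin{equation}\label{eq:def-S}
\log\big(zG_\lambda(z)\big)=\sum_{k\ge2}S_k(\lambda)\,z^{-k},
\qquad\text{where}\quad S_k(\lambda):=\sum_{\Box\in\lambda}s_k\big(c(\Box)\big).
\end{equation}
These $S_k$ are the functionals of shape of \cite{Sni19}.

\begin{lemma}\label{lem:grading}
The algebra $\Poly$ is the polynomial ring $\Q[\gamma,S_2,S_3,\dots]$. If we grade it by
$\deg\gamma=1$ and $\deg S_k=k$, then $\Poly_d$ consists of the polynomials of degree at most $d$.
\end{lemma}

\begin{proof}
Expanding $s_k$ in powers of $c-\gamma$ gives
\[ S_k=T_k+\sum_{2\le j<k}q_{kj}(\gamma)\,T_j,\qquad \deg q_{kj}\le k-j. \]
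The inverse of this unitriangular system has the same form, so the two families define the same filtered algebra.

On diagrams with at most $m$ rows, $T_k$ is a polynomial in $\lambda_1,\dots,\lambda_m$ with top homogeneous part
$A^{k-2}(\lambda_1^{k-1}+\dots+\lambda_m^{k-1})$.
For $2\le k\le m+1$ these power sums are algebraically independent, and a polynomial which vanishes on all such diagrams is zero.
So the $T_k$, and with them the $S_k$, are algebraically independent over $\K$.
Finally, $\gamma\in\K$ is transcendental over $\Q$.
\end{proof}

\subsection{The operators $D_0$ and $D_1$}
For $j\in\{0,1\}$ and any function $F\colon\Y\to\K$ set
\begin{equation}\label{eq:def-D}
(D_jF)(\lambda):=\sum_\Box P_\lambda(\Box)\,c(\Box)^j\,\big[F(\lambda+\Box)-F(\lambda)\big].
\end{equation}
On $\Poly$ this operation splits into an increment followed by an average.

The \emph{increment} is the map $\Delta\colon\Poly\to\Poly[c]$ given by
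\[ \Delta F:=F(\gamma,S_2+s_2,S_3+s_3,\dots)-F(\gamma,S_2,S_3,\dots). \]
Its value at $\lambda$ and $c=c(\Box)$ is $F(\lambda+\Box)-F(\lambda)$.

For the \emph{average}, write $G(z)=\sum_{k\ge0}M_kz^{-k-1}$.
By \eqref{eq:def-S}, the function $M_k$ is a homogeneous element of $\Poly$ of degree $k$, with $M_0=1$ and $M_1=0$.
By \eqref{eq:kerov}, $M_k(\lambda)=\sum_\Box P_\lambda(\Box)c(\Box)^k$.
Let $\E\colon\Poly[c]\to\Poly$ be the $\Poly$-linear map with $\E[c^k]=M_k$. It respects the grading, and
\[ D_jF=\E\big[c^j\Delta F\big]\qquad\text{for }F\in\Poly. \]

The leading part of $D_j$ is the following derivation of $\Poly$, for the pointwise product:
\begin{equation}\label{eq:def-partial}
\partial_j:=\sum_{k\ge2}\E\big[c^jw_k\big]\,\frac{\partial}{\partial S_k}.
\end{equation}

\begin{lemma}\label{lem:degrees}
If $F\in\Poly_d$, then
\[ \deg\Delta F\le d-2,\qquad D_jF\in\Poly_{d+j-2},\qquad (D_j-\partial_j)F\in\Poly_{d+j-4}. \]
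\end{lemma}

\begin{proof}
For a monomial $F$, the increment $\Delta F$ is the sum over all ways of replacing one or more factors $S_k$ by $s_k$.
By \eqref{eq:s-w}, each replacement lowers the degree by at least $2$.
Moreover, up to terms of degree at most $d-4$, we may keep only the single replacements and use $w_k$ in place of $s_k$.
What remains is $\sum_kw_k\,\partial F/\partial S_k$. Now multiply by $c^j$ and apply $\E$.
\end{proof}

\section{How to bound the degree of a function?}
\label{sec:key}

\subsection{Lassalle's equations as Leibniz rules}
Put $v_r:=A^{1-r}p_r$ and $v_\pi:=v_{\pi_1}v_{\pi_2}\cdots$.
To a formal power series $f=\sum_\pi a_\pi v_\pi$ with coefficients in $\K$ we attach the function
\[ \Ch[f](\lambda):=\big\langle f e^{p_1},J_\lambda\big\rangle=\sum_\pi a_\pi\Ch_\pi(\lambda). \]
The sum is finite for each $\lambda$, and $\Ch[f](\emptyset)=a_\emptyset$.
The $J_\lambda$ form a basis and $e^{p_1}$ is invertible, so
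\emph{every function $\Y\to\K$ equals $\Ch[f]$ for exactly one series $f$.}

\begin{lemma}[Lassalle \cite{Las09}]\label{lem:lassalle}
For every series $f$,
\[ D_0\Ch[f]=\Ch\Big[\frac{\partial f}{\partial v_1}\Big],\qquad
D_1\Ch[f]=\Ch\Big[\sum_{r\ge2}r\,v_{r-1}\frac{\partial f}{\partial v_r}\Big]. \]
\end{lemma}

\begin{proof}
The adjoint of multiplication by $p_r$ is $r\,\partial/\partial p_r$.
Pairing \eqref{eq:pieri0} with $fe^{p_1}$ thus gives
\[ \sum_\Box P_\lambda(\Box)\Ch[f](\lambda+\Box)=\Ch\Big[f+\frac{\partial f}{\partial v_1}\Big](\lambda). \]
Since $M_0=1$, this is the first identity.
The adjoint of the operator in \eqref{eq:pieri1} is
\[ A\sum_{r\ge2}r\,p_{r-1}\frac{\partial}{\partial p_r}=\sum_{r\ge2}r\,v_{r-1}\frac{\partial}{\partial v_r}, \]
which commutes with multiplication by $e^{p_1}$.
Pairing \eqref{eq:pieri1} with $fe^{p_1}$ and using $M_1=0$ gives the second identity.
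\end{proof}

The two operators generate all partial derivatives. Indeed, define
\begin{equation}\label{eq:commutators}
X_1:=D_0,\qquad X_k:=\frac1k\big(X_{k-1}D_1-D_1X_{k-1}\big)\quad\text{for }k\ge2.
\end{equation}
The commutator of $\partial/\partial v_{k-1}$ with $\sum_r rv_{r-1}\,\partial/\partial v_r$ is $k\,\partial/\partial v_k$.
By induction on $k$, Lemmas~\ref{lem:lassalle} and~\ref{lem:degrees} give
\begin{equation}\label{eq:X}
X_k\Ch[f]=\Ch\Big[\frac{\partial f}{\partial v_k}\Big],\qquad
X_k\Poly_d\subseteq\Poly_{d-k-1}\quad\text{for all }d.
\end{equation}

\subsection{The key tool}

\begin{theorem}[The key tool]\label{thm:key}
For a function $F\colon\Y\to\K$ and an integer $d$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $F\in\Poly_d$;
\item $F(\emptyset)\in\Q[\gamma]$ has degree at most $d$, and $D_jF\in\Poly_{d+j-2}$ for $j\in\{0,1\}$;
\item $F$ is a $\Q$-linear combination of the functions $\gamma^i\Ch_\pi$ with $i\geq0$ and $i+|\pi|+\ell(\pi)\le d$.
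\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). This follows from Lemma~\ref{lem:degrees} and from $S_k(\emptyset)=0$.

(b)$\Rightarrow$(c). We have $X_kF\in\Poly_{d-k-1}$ for all $k\geq 1$. For $k=1$ this is assumed.
For $k\ge2$, both $X_{k-1}(D_1F)$ and $D_1(X_{k-1}F)$ lie in $\Poly_{d-k-1}$, by \eqref{eq:X}, Lemma~\ref{lem:degrees} and induction.

Write $F=\Ch\big[\sum_\pi a_\pi v_\pi\big]$. Taylor's formula and \eqref{eq:X} give
\[ a_\pi=\frac{1}{\prod_i m_i(\pi)!}\,\big(X_{\pi_1}\cdots X_{\pi_{\ell(\pi)}}F\big)(\emptyset). \]
For $\pi\ne\emptyset$ the function in parentheses lies in $\Poly_{d-|\pi|-\ell(\pi)}$.
So $a_\pi$ is a polynomial in $\gamma$ of degree at most $d-|\pi|-\ell(\pi)$, and it is zero if this number is negative.
For $\pi=\emptyset$ the same bound is assumed.

(c)$\Rightarrow$(a). By the two implications above, $\Poly_d$ is contained in the span of the functions listed in (c).
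By Lemma~\ref{lem:grading}, $\Poly_d$ has a basis with exactly as many elements, namely the monomials
$\gamma^i\prod_rS_{\pi_r+1}$ with $i+|\pi|+\ell(\pi)\le d$. Hence the two spaces are equal.
\end{proof}

The equivalence of (a) and (c) is known from \cite{DF16,Sni19}.
As the characters are linearly independent over $\K$, it proves the claims made at the start of Section~\ref{sec:intro2}.
The disjoint product is therefore well defined, and $\Ch[f]\bullet\Ch[g]=\Ch[fg]$ for polynomials $f,g$ over $\Q[\gamma]$.
Lemma~\ref{lem:lassalle} now says that \emph{$D_0$ and $D_1$ are derivations of the disjoint product.}

\section{Proof of the second main result}
\label{sec:second}

\subsection{A recurrence for the cumulants}
Fix $F_1,\dots,F_l\in\Poly$. For a nonempty set $B\subseteq[l]$ write $\kappa_B:=\kappa(F_i:i\in B)$.

\begin{lemma}\label{lem:recurrence}
For $j\in\{0,1\}$,
\begin{equation}\label{eq:recurrence}
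\sum_{i=1}^l\kappa(F_1,\dots,D_jF_i,\dots,F_l)=\sum_\nu\E\Big[c^j\prod_{B\in\nu}\Delta\kappa_B\Big],
\end{equation}
where $\nu$ runs over the set partitions of $[l]$.
\end{lemma}

\begin{proof}
We compute modulo $t_1^2,\dots,t_l^2$. Put
\[ \Phi:=\exp_\bullet\Big(\sum_it_iF_i\Big),\qquad
W:=\log\Phi=\sum_{B\neq\emptyset}\kappa_B\prod_{i\in B}t_i . \]
We find the coefficient of $t_1\cdots t_l$ in the pointwise quotient $D_j\Phi/\Phi$ in two ways.

First, $D_j$ is a derivation of the disjoint product, so
\[ D_j\Phi=\Phi\bullet\sum_it_iD_jF_i
=\frac{d}{d\varepsilon}\bigg|_{\varepsilon=0}\exp_\bullet\Big(\sum_it_i(F_i+\varepsilon D_jF_i)\Big). \]
Thus $D_j\Phi/\Phi$ is the derivative of the logarithm of the last exponential.
By \eqref{eq:def-kappa} and multilinearity, the coefficient is the left-hand side of \eqref{eq:recurrence}.

Second, $F\mapsto F+\Delta F$ is a homomorphism for the pointwise product, so $\Delta\Phi=\Phi\,(e^{\Delta W}-1)$.
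Since $\E$ is $\Poly$-linear,
\[ D_j\Phi/\Phi=\E\big[c^j(e^{\Delta W}-1)\big]. \]
Here the coefficient is the right-hand side of \eqref{eq:recurrence}.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
If some $d_i$ is negative, then $F_i=0$ and the claim holds. So assume that all $d_i\ge0$, and use induction on
$l+d_1+\dots+d_l$. The case $l=1$ is trivial. Let $l\ge2$ and put
\[ d:=d_1+\dots+d_l-2(l-1). \]
We check condition (b) of Theorem~\ref{thm:key} for $\kappa_{[l]}$.

Evaluation at $\emptyset$ is multiplicative for both products.
Hence $W(\emptyset)=\sum_it_iF_i(\emptyset)$, and so $\kappa_{[l]}(\emptyset)=0$.

In \eqref{eq:recurrence}, the term of the one-block partition is $D_j\kappa_{[l]}$.
It remains to show that every other term lies in $\Poly_{d+j-2}$.
For the terms on the left this is the inductive hypothesis, because $D_jF_i\in\Poly_{d_i+j-2}$ and $j-2<0$.
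If $\nu$ has at least two blocks, then the inductive hypothesis and Lemma~\ref{lem:degrees} give
\[ \deg\Delta\kappa_B\le\sum_{i\in B}d_i-2|B|\qquad\text{for each }B\in\nu. \]
So the term of $\nu$ has degree at most $j+d_1+\dots+d_l-2l=d+j-2$.

Theorem~\ref{thm:key} now gives $\kappa_{[l]}\in\Poly_d$.
\end{proof}

\section{Maps and rook placements}
\label{sec:rooks}

In this section we drop the condition of transitivity and sum over all pairs of permutations.
Fix $\lambda$, and let $a,b$ be indeterminates. Put $Z_0:=1$ and
\[ Z_n:=\frac1{n!}\sum_{\sigma_1,\sigma_2\in\Sym n}a^{|C(\sigma_1)|}\,b^{|C(\sigma_2)|}\,N_{\sigma_1,\sigma_2}(\lambda). \]
With the notation $(u)_n=u(u+1)\cdots(u+n-1)$, we form the factorial series
\[ \Psi(u)=\Psi_\lambda(u):=\sum_{n\ge0}\frac{Z_n}{(u)_n}\in\Q[a,b][[u^{-1}]]. \]

\begin{proposition}\label{prop:rooks}
Let $h(x,y):=u-ax-by$. Then
\begin{equation}\label{eq:rooks}
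\frac{\Psi(u+1)}{\Psi(u)}=\prod_{(x,y)\in\lambda}\frac{h(x-1,y-1)\;h(x,y)}{h(x,y-1)\;h(x-1,y)}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The case $a=b=-1$.}
Fix a function $f$ from $[n]$ to the boxes of $\lambda$.
The permutations $\sigma_1$ which preserve the column of $f$ form a Young subgroup.
The sum of $(-1)^{|C(\sigma_1)|}$ over this subgroup is $(-1)^n$ if the subgroup is trivial, and zero otherwise.
The same holds for $\sigma_2$ and the rows.
So $f$ contributes $1$ to $n!\,Z_n$ if its $n$ values lie in distinct rows and distinct columns, and zero otherwise.
Hence $Z_n$ is the number $r_n(\lambda)$ of placements of $n$ non-attacking rooks on $\lambda$.

Let $\mu$ be $\lambda$ without its first (longest) row. A placement of $n$ rooks on $\mu$ leaves $\lambda_1-n$ free boxes in that row, so
\[ r_{n+1}(\lambda)=r_{n+1}(\mu)+(\lambda_1-n)\,r_n(\mu). \]
Therefore
\[ \Psi_\lambda(u)=\sum_{n\ge0}r_n(\mu)\,\frac{(u+n)+(\lambda_1-n)}{(u)_{n+1}}
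=\frac{u+\lambda_1}{u}\,\Psi_\mu(u+1). \]
Iterating gives the formula of \cite{GJW75},
\[ \Psi_\lambda(u)=\prod_{y=1}^{\ell(\lambda)}\frac{u+\lambda_y+y-1}{u+y-1}
=\prod_{(x,y)\in\lambda}\frac{u+x+y-1}{u+x+y-2}. \]
Since $h(x,y)=u+x+y$ in this case, \eqref{eq:rooks} follows.

\smallskip
\emph{The case when $a$ and $b$ are negative integers.}
Replace each box of $\lambda$ by a block with $-a$ columns and $-b$ rows, and call the new diagram $\tilde\lambda$. Then
\[ N_{\sigma_1,\sigma_2}(\tilde\lambda)=(-a)^{|C(\sigma_1)|}(-b)^{|C(\sigma_2)|}N_{\sigma_1,\sigma_2}(\lambda). \]
So the left-hand side of \eqref{eq:rooks} is the same for $(\lambda,a,b)$ as for $(\tilde\lambda,-1,-1)$.
So is the right-hand side, because the product over each block telescopes to the four corners of that block.

\smallskip
\emph{The general case.}
On each side of \eqref{eq:rooks}, the coefficient of $u^{-k}$ is a polynomial in $a$ and $b$.
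These two polynomials agree at all pairs of negative integers, so they are equal.
\end{proof}

\section{Proof of the first main result}
\label{sec:first}

\subsection{Two identities}
From now on we take
\[ a=\frac A\gamma,\qquad b=\frac{-1}{A\gamma}, \]
and we regard each $Z_n$ as a function of $\lambda$.
A pair of permutations splits uniquely into transitive pairs on its orbits, and its weight in $n!\,Z_n$ is the product of their weights.
By the exponential formula and \eqref{eq:def-top},
\begin{equation}\label{eq:exp}
Z(t):=\sum_{n\ge0}Z_nt^n=\exp\Big(-\sum_{n\ge1}\frac{\Chtt_n}{n\,\gamma^{n+1}}\,t^n\Big).
\end{equation}
Next, $\gamma\,h(x,y)=\gamma u-Ax+y/A$. So the factors in \eqref{eq:rooks} are those in \eqref{eq:def-G} at $z=\gamma u$, and
\begin{equation}\label{eq:difference}
\Psi(u+1)=\gamma u\,G(\gamma u)\,\Psi(u).
\end{equation}

\subsection{The leading derivations applied to $\Chtt_n$}
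For the moment we allow division by $\gamma$.
The ring $\Poly[\gamma^{-1}]$ is graded, with $\deg\gamma^{-1}=-1$.
The operators $D_j$ and $\partial_j$ commute with multiplication by $\gamma$, so they extend to this ring,
and the degree bounds of Lemma~\ref{lem:degrees} remain true there.

\begin{lemma}\label{lem:top}
The function $\Chtt_n$ is a homogeneous element of $\Poly[\gamma^{-1}]$ of degree $n+1$. Moreover,
\begin{align*}
\partial_0\Chtt_1&=1, & \partial_1\Chtt_1&=0,\\
\partial_0\Chtt_n&=0, & \partial_1\Chtt_n&=n\Chtt_{n-1}\qquad\text{for }n\ge2.
\end{align*}
\end{lemma}

\begin{proof}
A series $\phi(u)=\sum_{k\ge1}\phi_ku^{-k}$ is determined by its difference $\phi(u+1)-\phi(u)$.
Indeed, the coefficient of $u^{-k-1}$ in the difference is $-k\phi_k$ plus an integer combination of $\phi_1,\dots,\phi_{k-1}$.
By \eqref{eq:difference} and \eqref{eq:def-S},
\begin{equation}\label{eq:logdiff}
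\log\Psi(u+1)-\log\Psi(u)=\sum_{k\ge2}\frac{S_k}{\gamma^k}\,u^{-k}.
\end{equation}
Hence the coefficients of $\log\Psi$, and so those of $\Psi$, are polynomials over $\Q$ in the elements $S_k/\gamma^k$, which have degree $0$.
The same holds for each $Z_n$, because $1/(u)_n=u^{-n}+O(u^{-n-1})$.
By \eqref{eq:exp} it holds for $\Chtt_n/\gamma^{n+1}$. This proves the first claim.

Let $g_j(z):=\E\big[c^j/(z-c)\big]$, so that $g_0(z)=G(z)$ and $g_1(z)=zG(z)-1$.
By \eqref{eq:def-partial} and partial fractions,
\[ \partial_j\sum_{k\ge2}S_kz^{-k}=\E\Big[\frac{c^j}{(z-c)(z-c+\gamma)}\Big]=\frac{g_j(z)-g_j(z+\gamma)}{\gamma}. \]
Applying $\partial_j$ to \eqref{eq:logdiff}, we see that the series $\partial_j\log\Psi(u)$ and $-g_j(\gamma u)/\gamma$
have the same difference. Neither has a constant term, so they are equal.
Multiply this equality by $\Psi(u)$ and use \eqref{eq:difference}:
\begin{align*}
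\partial_0\Psi(u)&=-\frac{\Psi(u+1)}{\gamma^2u}=-\frac1{\gamma^2}\sum_{n\ge0}\frac{Z_n}{(u)_{n+1}},\\
\partial_1\Psi(u)&=\frac{\Psi(u)-\Psi(u+1)}{\gamma}=\frac1\gamma\sum_{n\ge0}\frac{nZ_n}{(u)_{n+1}}.
\end{align*}
Comparing coefficients gives $\partial_0Z_{n+1}=-Z_n/\gamma^2$ and $\partial_1Z_{n+1}=nZ_n/\gamma$.
Since the $\partial_j$ are derivations, this means that
\[ \partial_0\log Z(t)=-\frac{t}{\gamma^2},\qquad
\partial_1\log Z(t)=\frac{t^2}{\gamma}\,\frac{d}{dt}\log Z(t). \]
Now substitute \eqref{eq:exp} and compare the coefficients of $t^n$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
By Lemma~\ref{lem:lassalle} with $f=v_n$, the characters $\Ch_n$ satisfy the four equations of Lemma~\ref{lem:top}
with $D_j$ in place of $\partial_j$. Put $F_0:=0$ and $F_n:=\Ch_n-\Chtt_n\in\Poly[\gamma^{-1}]$ for $n\ge1$.
Subtracting the two sets of equations gives
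\begin{align*}
D_0F_n&=-(D_0-\partial_0)\Chtt_n,\\
D_1F_n&=nF_{n-1}-(D_1-\partial_1)\Chtt_n .
\end{align*}

We show by induction that $\deg F_n\le n-1$.
Lemma~\ref{lem:degrees} and the inductive hypothesis give $\deg D_0F_n\le n-3$ and $\deg D_1F_n\le n-2$.
Also $F_n(\emptyset)=0$, because both $\Ch_n$ and $\Chtt_n$ vanish on the empty diagram.
Choose $m\geq0$ with $\gamma^mF_n\in\Poly$.
Then $\gamma^mF_n$ satisfies condition (b) of Theorem~\ref{thm:key} for $d=m+n-1$.
Hence $\gamma^mF_n\in\Poly_{m+n-1}$, that is, $\deg F_n\le n-1$.

Finally we remove the negative powers of $\gamma$.
Since $\Chtt_n$ is homogeneous of degree $n+1$ and $\deg F_n\le n-1$, the function $\Chtt_n$ is the homogeneous
component of degree $n+1$ of $\Ch_n$. As $\Ch_n\in\Poly$, this component belongs to $\Poly$.
Thus $\Chtt_n\in\Poly_{n+1}$ and $F_n\in\Poly_{n-1}$.
\end{proof}

\end{document}
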